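\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Fk}{\mathcal F_k}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\title{Center-uniform and fractal uncertainty for the Dunkl transform\\
by reduction to the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
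\maketitle

\begin{abstract}
Zhao and Duan proved that quasianalytic decay of the Dunkl transform around a
frequency $\eta$ forces a fixed share of the mass onto every thick set,
uniformly in $\eta$. We give a short proof. Multiplication by a holomorphic
square root of the Dunkl weight turns the hypothesis into one-sided decay of an
ordinary Fourier transform, and Beurling's uniqueness theorem then applies along
lines. Their convexity and growth assumptions on the decay rate are not needed.
The same Dunkl estimates deduce their fractal uncertainty principle directly
from the Euclidean one.
\end{abstract}

\section{Introduction}
\subsection{Notation}
Let $R\subset\R^d$ be a finite reduced root system with reflection group $G$,
and let $k\ge0$ be an invariant multiplicity. Constants may depend on $d,R,k$
without mention. We take the roots to be unit vectors, which changes the measure
below only by a constant factor, and write $\alpha(x)=\ip\alpha x$. For a
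positive subsystem $R_+$, put
\[
 w_k(x)=\prod_{\alpha\in R_+}|\alpha(x)|^{2k_\alpha},\qquad
 d\mu_k=w_k\,dx,\qquad
 S_\delta=\bigcup_{\alpha\in R_+}\{x:|\alpha(x)|<\delta\}.
\]
The norms of $L^2(dx)$ and $L^2_k=L^2(\mu_k)$ are $\|\cdot\|_2$ and
$\|\cdot\|_{2,k}$. The unitary Fourier and Dunkl transforms are
$u\mapsto\widehat u$ and $\Fk$. The \emph{spectrum} of $f\in L^2_k$ is the
essential support of $\Fk f$. The hyperplanes $\alpha^\perp$ are called
\emph{walls}. Finally, $B_r=B(0,r)$ and $Q_L=[-L/2,L/2]^d$.

\subsection{Background and main results}
\begin{definition}
Given $0<\gamma\le1$ and $L>0$, we call a measurable set $E$
\emph{$(\gamma,L)$-thick} for a measure $\mu$ when $\mu(E\cap Q)\ge\gamma\mu(Q)$
for all translates $Q$ of $Q_L$.
\end{definition}

Logvinenko and Sereda~\cite{LS} showed that a band-limited function keeps a
fixed share of its mass on a thick set. Kovrijkine~\cite{Kov} estimated that
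share, and Jaye and Mitkovski~\cite{JM} replaced bounded spectrum by
quasianalytic decay. For the Fourier transform, modulation makes the position of
the spectrum irrelevant. The Dunkl transform has no such symmetry. Zhao, Wei and
Duan~\cite{ZWD} treated spectral balls centered at the origin, and Zhao and
Duan~\cite[Theorem~1.4]{ZD} then obtained uniformity in the center. We prove
their theorem in the following form.

\begin{theorem}\label{thm:main}
Let $W:[0,\infty)\to[1,\infty]$ be nondecreasing, with
\[
 \int_0^\infty\frac{\log W(t)}{1+t^2}\,dt=\infty,
\]
and let $C_W,L>0$ and $0<\gamma\le1$. Then, with a finite constant
$C=C(W,C_W,\gamma,L)$,
\[
 \bigl\|W(|\cdot-\eta|)\Fk f\bigr\|_{2,k}\le C_W\|f\|_{2,k}
 \quad\Longrightarrow\quad
 \|f\|_{2,k}\le C\|\one_Ef\|_{2,k}
\]
whenever $\eta\in\R^d$, $f\in L^2_k$, and $E$ is $(\gamma,L)$-thick for $\mu_k$.
\end{theorem}

In~\cite{ZD} it is also assumed that $\log W(e^s)$ is convex and that $W$ grows
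faster than every power. Taking $W=1$ on $[0,N]$ and $W=\infty$ elsewhere gives
the Logvinenko--Sereda inequality for spectra in $\overline B(\eta,N)$,
uniformly in $\eta$.

\begin{definition}
A set $X$ is \emph{$\nu$-porous on balls} (respectively \emph{on lines}) from
scales $t_0$ to $t_1$ if every ball (respectively segment) of diameter
$t\in[t_0,t_1]$ has a point at distance at least $\nu t$ from $X$.
\end{definition}

The fractal uncertainty principle is due to Bourgain and Dyatlov~\cite{BD} on
the line and to Cohen~\cite{Cohen} in $\R^d$. Its Dunkl version is the second
result of Zhao and Duan~\cite[Theorem~1.5]{ZD}, and we reprove it too.

\begin{theorem}\label{thm:fup}
For each $\nu>0$ there are $\beta,C>0$ with the following property. Let $0<h<1$.
Suppose the measurable set $X\subset[-1,1]^d$ is $\nu$-porous on balls from
scales $h$ to $1$, and $Y\subset[-h^{-1},h^{-1}]^d$ is $\nu$-porous on lines
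from scales $1$ to $h^{-1}$. Then
$\|\one_Xf\|_{2,k}\le Ch^\beta\|f\|_{2,k}$ for every $f\in L^2_k$ with spectrum
in $Y$.
\end{theorem}

\subsection{Main contributions}
The proof of Theorem~\ref{thm:main} in~\cite{ZD} builds an infinite differential
system for all shifted Dunkl derivatives at all points of an orbit. It takes
weak limits of the oscillating coefficients and proves Denjoy--Carleman bounds
for the limiting system. We replace this by one unitary multiplication operator,
which produces a single scalar function on Euclidean space. We estimate only
first-order Dunkl derivatives.

Both proofs must show that little mass lies near the walls. We do so by two
integrations by parts, with no induction over strata, and obtain a power bound.
That bound makes Theorem~\ref{thm:fup} a consequence of its case $k=0$, without
damping multipliers, Dunkl convolution or iteration over scales. As
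in~\cite{ZD}, the constant in Theorem~\ref{thm:main} comes from compactness and
is not explicit.

\subsection{Proof strategy}
Choose a Weyl chamber $\mathcal C$ whose closure contains $-\eta$, and set
\begin{equation}\label{eq:U}
 U_\eta f(x)=e^{-i\ip\eta x}\,\omega(x)f(x),\qquad
 \omega(x)=\prod_{\alpha\in R_+}\bigl(-i\alpha(x)\bigr)^{k_\alpha}.
\end{equation}
Then $|U_\eta f|^2=|f|^2w_k$, and $\omega$ is holomorphic in
$\R^d+i\mathcal C$. For $v\in\mathcal C$, the point $\eta$ minimizes
$\ip\cdot v$ on its orbit. Hence, although the reflections spread the Fourier
transform of $U_\eta f$, they spread it to \emph{one side} only. Beurling's
theorem asks for no more than one-sided decay. The wall estimate keeps the
Fourier mass of $U_\eta f$ from escaping to infinity as $\eta$ varies, and this
gives the uniformity.

Several ideas are borrowed. For integer $k$, Zhao, Wei and Duan~\cite{ZWD}
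remark that multiplication by $\prod\alpha^{k_\alpha}$ reduces the centered
problem to the Fourier transform. Complex asymptotics of the normalized Dunkl
kernel were studied by R\"osler and de Jeu~\cite{RdJ}. The division into inner
and outer roots, the conjugation by the outer weight, and the use of commutators
and the energy inequality near walls come from~\cite[Section~3.1]{ZD}. Our
commutator acts on the spectral side and is of Kato--Putnam type~\cite{Kato}.
The averaging in Proposition~\ref{prop:euclid} is a continuous form of the
good-cube argument of~\cite{Kov,JM}. Chang, Li, Wen and Wu~\cite{CLWW} have
proved pointwise kernel bounds that are uniform up to the walls; we do not need
them.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} lists the standard facts we use and proves Beurling's
theorem. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:fup} in Section~\ref{sec:fup}.

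\section{Preliminaries}\label{sec:prelim}
\subsection{Dunkl operators and the Dunkl transform}
With $\sigma_\alpha$ the reflection in $\alpha^\perp$, the Dunkl operators are
\[
 T_vf=\partial_vf+\sum_{\alpha\in R_+}k_\alpha\alpha(v)\,
 \frac{f-f\circ\sigma_\alpha}{\alpha(x)} .
\]
Neither $T_v$ nor $w_k$ depends on the choice of $R_+$. We use the following
facts~\cite{dJ,Ros}, in which $f$ belongs to the Schwartz space $\mathcal S$.
\begin{enumerate}[label=(D\arabic*),itemsep=1pt]
\item $T_v$ preserves $\mathcal S$ and is skew-symmetric on it for $\mu_k$. If
$q$ is smooth and $G$-invariant, then $T_v(qf)=qT_vf+(\partial_vq)f$.
\item $\Fk$ is unitary on $L^2_k$ and maps $\mathcal S$ onto itself. Moreover
$\Fk T_vf=i\ip v\cdot\Fk f$ and $T_v\Fk f=-i\Fk(\ip v\cdot f)$. Passing from a
function to its dilate by $x\mapsto rx$ multiplies the spectrum by $r$.
\item $\Fk^{-1}f(x)=c_k\int f(\xi)E_k(\xi,ix)\,d\mu_k(\xi)$, where $c_k>0$ and
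the kernel is entire. For real $\xi$ it satisfies
$|E_k(\xi,z)|\le\sqrt{|G|}\,\max_{\sigma\in G}
e^{\ip{\sigma\xi}{\operatorname{Re}z}}$ \cite[Corollary~3.2]{dJ}.
\item $\|\nabla f\|_{2,k}^2\le\sum_j\|T_{e_j}f\|_{2,k}^2$ for an orthonormal
basis $(e_j)$. Indeed, the difference is
$\frac12\sum_{\alpha\in R_+} k_\alpha\|(f-f\circ\sigma_\alpha)/\alpha\|_{2,k}^2$;
see~\cite{Vel}.
\end{enumerate}
For the chamber $\mathcal C=\{x:\alpha(x)>0\text{ for all }\alpha\in R_+\}$ we
also recall~\cite[Section~1.12]{Hum} that
\begin{equation}\label{eq:chamber}
 \ip{\sigma x}y\le\ip xy\qquad(x,y\in\overline{\mathcal C},\ \sigma\in G).
\end{equation}

The next fact is in~\cite{ZWD,ZD}; we recall the argument.

\begin{lemma}\label{lem:thick}
A set that is $(\gamma,L)$-thick for $\mu_k$ is $(c\gamma,L)$-thick for Lebesgue
measure, with $c>0$ depending only on $d,R,k$.
\end{lemma}
\begin{proof}
Fix $\varepsilon=\varepsilon(d,R)>0$ so that $S_{\varepsilon L}$ covers at most
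half of any translate $Q$ of $Q_L$. For $x\in Q$ and
$y\in Q\setminus S_{\varepsilon L}$ we have
$|\alpha(x)|\le(1+\sqrt d/\varepsilon)|\alpha(y)|$. Thus
$\sup_Qw_k\le C\mu_k(Q)/|Q|$, and
$\mu_k(E\cap Q)/\mu_k(Q)\le C|E\cap Q|/|Q|$.
\end{proof}

\subsection{Beurling's uniqueness theorem}
For a nondecreasing function $p:[1,\infty)\to[0,\infty]$,
\begin{equation}\label{eq:min}
 \int_1^\infty\frac{p(t)}{t^2}\,dt=\infty
 \quad\Longrightarrow\quad
 \int_1^\infty\frac{\min(p(t),t)}{t^2}\,dt=\infty .
\end{equation}
This is clear if $p(t)\le t$ for all large $t$. Otherwise $p(T)\ge T$ for
arbitrarily large $T$, and for each such $T$ the part of the second integral
over $[T,\infty)$ is at least $1$.

The following theorem is classical~\cite{Beu}, \cite[Chapter~VII]{Koo}. We
include Beurling's argument, adapted to $L^2$.

\begin{lemma}[Beurling]\label{lem:beurling}
Let $g\in L^2(\R)$ and $\rho(N)=\|\one_{(-\infty,-N)}\widehat g\|_2$. If
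$\int_1^\infty N^{-2}\log\rho(N)\,dN=-\infty$ and $g$ vanishes on a set $Z$ of
positive measure, then $g=0$.
\end{lemma}
\begin{proof}
Assume that $\|g\|_2\le1$ and, after a translation, that $0$ is a density point
of $Z$. With $P_y(s)=y/(\pi(s^2+y^2))$, there is then $b\in(0,1]$ such that
$\int_ZP_y\ge b$ for $0<y\le1$.

Fix $N\ge1$ and put $\varepsilon=\max(\rho(N),e^{-N})$. Write $g=e^{-iNs}H+r$,
where $H$ lies in the Hardy space $H^2$ of the upper half-plane, $\|H\|_2\le1$
and $\|r\|_2\le\varepsilon$. Let $m=\varepsilon^{-1}$ on $Z$ and $m=1$
elsewhere. Since $|H|=|r|$ on $Z$, we have $\|mH\|_2\le\sqrt2$. By
subharmonicity, Jensen's inequality and $\|P_y\|_2=(2\pi y)^{-1/2}$,
\[
 |H(iy)|\le\exp\int P_y\log|H|
 \le\varepsilon^{\int_ZP_y}\int P_y|mH|
 \le\varepsilon^{\int_ZP_y}\,y^{-1/2}.
\]
Since $e^{-Ny}\le\varepsilon$ for $y\ge1$, it follows that
$e^{-Ny}|H(iy)|\le\varepsilon^by^{-1/2}$ for all $y>0$.

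The functions $\Phi_\pm(\tau)=\int_{\R_\pm}g(s)e^{i\tau s}(s+i)^{-1}ds$ are
bounded and holomorphic in $\pm\operatorname{Im}\tau>0$, and continuous up to
$\R$. Rotating the contour gives
\[
 \int_{\R_\pm}H(s)e^{iNs}\frac{ds}{s+i}
 =\pm\int_0^\infty H(iy)e^{-Ny}\frac{dy}{y+1}.
\]
(Both sides are bounded functionals on $H^2$, and Cauchy's theorem applies when
$\widehat H\in C_c^\infty(0,\infty)$.) Hence
$|\Phi_\pm(2N)|\le C\varepsilon^b$. By~\eqref{eq:min},
$\int(1+\tau^2)^{-1}\log|\Phi_\pm(\tau)|\,d\tau=-\infty$, so $\Phi_\pm=0$. Thus
the Fourier transform of $g(s)/(s+i)$ vanishes.
\end{proof}

\subsection{Porosity and Cohen's theorem}
This subsection is used only in Section~\ref{sec:fup}. If $Y$ is $\nu$-porous on
lines from scales $t_0$ to $t_1$, the triangle inequality shows that
\begin{equation}\label{eq:thicken}
 \overline{Y+B_\lambda}\ \text{ is $\tfrac\nu2$-porous on lines from scales }
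 \max(t_0,2\lambda/\nu)\text{ to }t_1 .
\end{equation}

\begin{theorem}[{Cohen~\cite[Theorem~1.1]{Cohen}}]\label{thm:cohen}
For $X,Y$ as in Theorem~\ref{thm:fup}, every $u\in L^2(dx)$ with
$\supp\widehat u\subset Y$ satisfies $\|\one_Xu\|_2\le Ch^{\beta_0}\|u\|_2$,
where $\beta_0,C>0$ depend only on $\nu,d$.
\end{theorem}

Cohen's normalization of the Fourier transform differs from ours, which costs a
factor $2\pi$ in $\nu$. By translation and modulation, the cubes containing $X$
and $Y$ may have any centers.

\section{Observability uniform in the spectral center}\label{sec:main}
The first subsection bounds the mass near the walls. The second describes the
Fourier transform of $U_\eta f$. The third is purely Euclidean, and the fourth
combines them.

\subsection{The mass near the walls}
A \emph{flat} $\Pi$ is an intersection of walls; we allow $\Pi=\R^d$. Roots in
$\Pi^\perp$ are \emph{inner}, and the others are \emph{outer}. The inner roots
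form a root system. Its group $G_\Pi$ fixes $\Pi$ pointwise and permutes the
outer roots. Let $T^\Pi_v$, $w_\Pi$ and $\|\cdot\|_\Pi$ be its Dunkl operators,
weight and $L^2$ norm on $\R^d$.

Fix an even smooth function $\vartheta:\R\to[0,1]$ that vanishes on
$[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. For $r>0$ put
\[
 \theta_{\Pi,r}(x)=\prod_{\alpha\in R_+\text{ outer}}\vartheta(\alpha(x)/r),
 \qquad J_{\Pi,r}f=\theta_{\Pi,r}\sqrt{w_k/w_\Pi}\;f .
\]
Then $J_{\Pi,r}$ preserves $\mathcal S$, and $|J_{\Pi,r}f|^2w_\Pi\le|f|^2w_k$,
with equality at distance at least $r$ from the outer walls. When $\Pi=\R^d$ we
write $\theta_r$ and $J_r$; in that case $T_v^\Pi=\partial_v$ and $w_\Pi=1$.

\begin{lemma}\label{lem:J}
For $f\in\mathcal S$,
$\ \|T^\Pi_vJ_{\Pi,r}f-J_{\Pi,r}T_vf\|_\Pi\le C|v|r^{-1}\|f\|_{2,k}$.
\end{lemma}
\begin{proof}
The multiplier defining $J_{\Pi,r}$ is $G_\Pi$-invariant. By (D1), the
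difference equals
\[
 \sqrt{w_k/w_\Pi}\,\Bigl((\partial_v\theta_{\Pi,r})f+\theta_{\Pi,r}
 \sum_{\alpha\in R_+\text{ outer}}k_\alpha\frac{\alpha(v)}{\alpha(x)}\,
 f\circ\sigma_\alpha\Bigr).
\]
All coefficients inside the parentheses are $O(|v|/r)$, and reflections preserve
$\mu_k$.
\end{proof}

Let $A>0$, $0<\zeta\le1$ and $0<h<1$. Call a bounded set $Y$
\emph{$(A,\zeta)$-thin from scale $h$} if, for every $\lambda\in[h,1]$, each
line meets $Y+B_\lambda$ in a set of length at most $A\lambda^\zeta$. A ball of
radius $h$ is $(4,1)$-thin from scale $h$, wherever its center lies.

\begin{proposition}\label{prop:walls}
There are $c\in(0,1)$ and $C$, depending on $A$ and $\zeta$, such that
\[
 \|\one_{S_\delta}f\|_{2,k}^2\le C\delta h^c\|f\|_{2,k}^2\qquad(\delta\ge1)
\]
whenever the spectrum of $f$ is $(A,\zeta)$-thin from scale $h$.
\end{proposition}
\begin{proof}
We may assume that $h$ is small.

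\step{Step 1: Reduction to one flat.}
Let $m=|R_+|$, $c=(\zeta/2)^{m+1}$, and $\lambda_j=h^{(\zeta/2)^j}$ for
$0\le j\le m+1$. Then $\lambda_j^\zeta=\lambda_{j+1}^2$ and
$\lambda_{j+1}\le h^c$. For each $\xi$, one of the $m+1$ intervals
$(\lambda_j,\lambda_{j+1}]$ contains none of the numbers $|\alpha(\xi)|$. Let
$\Pi$ be the intersection of the walls with $|\alpha(\xi)|\le\lambda_j$. Then
$\dist(\xi,\Pi)\le C_0\lambda_j$ for some $C_0=C_0(R)\ge1$, and
$|\alpha(\xi)|>\lambda_{j+1}$ for every outer root.

This splits the spectrum into boundedly many measurable pieces, indexed by
$(j,\Pi)$. So we may assume that $\Fk f$ vanishes off one piece $Y$. With
$\lambda=C_0\lambda_j$ and $\Lambda=\lambda_{j+1}$, we have
\[
 \dist(\xi,\Pi)\le\lambda\le C\Lambda,\qquad |\alpha(\xi)|>\Lambda
 \qquad(\xi\in Y,\ \alpha\text{ outer}),
\]
and each line meets $Y+B_{2\lambda}$ in length at most $C\Lambda^2$. It suffices
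to prove $\|\one_{S_\delta}f\|_{2,k}^2\le C\delta\Lambda\|f\|_{2,k}^2$. This is
trivial for $\delta>1/\Lambda$, so let $\delta\le1/\Lambda$.

\step{Step 2: The outer walls.}
Let $\alpha$ be outer and let $P$ be the orthogonal projection onto $\Pi$, so
that $P\alpha\ne0$. Take $a\in C_c^\infty(Y+B_{2\lambda})$ with $0\le a\le1$ and
$a=1$ on $Y+\overline B_\lambda$, and set
\[
 q(\xi)=\int_{-\infty}^0a(P\xi+sP\alpha)\,ds .
\]
This function is smooth with bounded derivatives and is $G_\Pi$-invariant. It
satisfies $0\le q\le C\Lambda^2$ and $\partial_\alpha q=a\circ P\ge\one_Y$.

Let $g\in C_c^\infty(\{|\alpha(x)|<1/\Lambda\})$ and
$\phi=J_{\Pi,\Lambda}\Fk g$. By (D2) and Lemma~\ref{lem:J},
$\|T^\Pi_\alpha\phi\|_\Pi\le C\Lambda^{-1}\|g\|_{2,k}$. Now (D1) gives
\[
 \|\one_Y\Fk g\|_{2,k}^2=\|\one_Y\phi\|_\Pi^2
 \le\ip{(\partial_\alpha q)\phi}\phi_\Pi
 =-2\operatorname{Re}\ip{q\phi}{T_\alpha^\Pi\phi}_\Pi
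 \le C\Lambda\|g\|_{2,k}^2 .
\]
By density and duality,
\begin{equation}\label{eq:outer}
 \|\one_{\{|\alpha(x)|<1/\Lambda\}}f\|_{2,k}^2\le C\Lambda\|f\|_{2,k}^2 .
\end{equation}

\step{Step 3: The inner walls.}
Let $\Sigma$ be the set of points of $S_\delta$ at distance at least $1/\Lambda$
from all outer walls. In view of~\eqref{eq:outer}, it remains to bound
$\|\one_\Sigma f\|_{2,k}$. By density it is enough to do this for
$f\in\mathcal S$ with spectrum within $2\lambda$ of $\Pi$.

Put $\phi=J_{\Pi,1/\Lambda}f$. For a unit vector $e\in\Pi^\perp$, (D2) and
Lemma~\ref{lem:J} give $\|T_e^\Pi\phi\|_\Pi\le C\Lambda\|f\|_{2,k}$. Apply (D4)
to the inner root system on each translate of $\Pi^\perp$, and integrate. The
gradient along $\Pi^\perp$ then satisfies
$\|\nabla^\perp\phi\|_\Pi\le C\Lambda\|f\|_{2,k}$.

Consider $\psi(x)=\sum(\delta^2+\alpha(x)^2)^{1/2}$, summed over the positive
inner roots. Its gradient lies in $\Pi^\perp$ and has length at most $m$. Since
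$\psi$ is convex and $G_\Pi$-invariant, $\partial_\alpha\psi/\alpha(x)\ge0$ for
inner $\alpha$. Every point of $\Sigma$ is within $\delta$ of an inner wall, so
\[
 \operatorname{div}(w_\Pi\nabla\psi)
 =w_\Pi\Bigl(\Delta\psi+2\sum_{\alpha\in R_+\text{ inner}}
 k_\alpha\frac{\partial_\alpha\psi}{\alpha(x)}\Bigr)
 \ge w_\Pi\Delta\psi\ge\frac{w_\Pi}{3\delta}\,\one_\Sigma .
\]
Multiply by $|\phi|^2$ and integrate by parts, which is allowed because
$w_\Pi\in W^{1,1}_{\rm loc}$. We obtain
\[
 \|\one_\Sigma f\|_{2,k}^2=\|\one_\Sigma\phi\|_\Pi^2
 \le C\delta\|\phi\|_\Pi\|\nabla^\perp\phi\|_\Pi
 \le C\delta\Lambda\|f\|_{2,k}^2 .\qedhere
\]
\end{proof}

\subsection{Passage to the Fourier transform}
Define $U_\eta$ by~\eqref{eq:U}, using principal powers. It is unitary from
$L^2_k$ onto $L^2(dx)$. Since $\operatorname{Re}(-i\alpha(x+iy))=\alpha(y)$, the
function $\omega$ is holomorphic in $\R^d+i\mathcal C$. It is continuous on the
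closure of this tube and grows at most polynomially.

\begin{proposition}\label{prop:transfer}
There are $\kappa,C>0$ with the following property. Let
$-\eta\in\overline{\mathcal C}$ and $N>0$, let $f$ have spectrum in
$\overline B(\eta,N)$, and put $u=U_\eta f$. Then
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item $\widehat u$ vanishes on $\{\ip\xi v<-N\}$ for each unit vector
$v\in\mathcal C$;
\item $\|\one_{\{|\xi|>K\}}\widehat u\|_2\le C(N/K)^\kappa\|f\|_{2,k}$ for all
$K>N$.
\end{enumerate}
\end{proposition}
\begin{proof}
By density we may assume that $\Fk f\in C_c^\infty(B(\eta,N))$.

(a) By (D3), $f$ is entire. By (D2), multiplying $f$ by a polynomial amounts to
applying Dunkl operators to $\Fk f$, and these keep its support inside
$\bigcup_{\sigma\in G}B(\sigma\eta,N)$. So (D3) and~\eqref{eq:chamber} give, for
$z=x+iy$ with $y\in\overline{\mathcal C}$ and every $M$,
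\[
 |f(z)|\le C_{f,M}(1+|z|)^{-M}\max_{\sigma\in G}e^{-\ip{\sigma\eta}y+N|y|}
 =C_{f,M}(1+|z|)^{-M}e^{-\ip\eta y+N|y|}.
\]
The factor $e^{-i\ip\eta z}$ cancels $e^{-\ip\eta y}$. Hence
$|u(z)|\le C'_{f,M}(1+|z|)^{-M}e^{N|y|}$ for every $M$. For $t<-N$, moving the
contour to $\operatorname{Im}s\to+\infty$ shows that
$\int u(x+sv)e^{-its}\,ds=0$ for all real $x$. Fubini's theorem gives (a).

(b) Let $h=(N/K)^{1/2}$ and $r=h/N$. The function $x\mapsto f(rx)$ has spectrum
in a ball of radius $h$. Proposition~\ref{prop:walls} with $\delta=1$ gives
\[
 \|(1-\theta_r)u\|_2\le\|\one_{S_r}f\|_{2,k}\le Ch^{c/2}\|f\|_{2,k}.
\]
Next, $\theta_ru=e^{-i\ip\eta x}(\omega/|\omega|)J_rf$, and $\omega/|\omega|$ is
locally constant off the walls. For a unit vector $e$, Lemma~\ref{lem:J} yields
\[
 \|\partial_e(\theta_ru)\|_2
 \le\|(T_e-i\ip\eta e)f\|_{2,k}+Cr^{-1}\|f\|_{2,k}
 \le(N+Cr^{-1})\|f\|_{2,k}\le ChK\|f\|_{2,k}.
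\]
Therefore
$\|\one_{\{|\xi|>K\}}\widehat u\|_2\le C(h^{c/2}+h)\|f\|_{2,k}$, which is (b)
with $\kappa=c/4$.
\end{proof}

\subsection{Observation from one-sided Fourier decay}
\begin{proposition}\label{prop:euclid}
Let $v_1,\dots,v_d$ be a basis of unit vectors, and let
$p:[1,\infty)\to[0,\infty)$ be nondecreasing with
$\int_1^\infty p(t)t^{-2}dt=\infty$. Let $\mathcal U$ be a set of unit vectors in
$L^2(\R^d)$ such that, for some constant $A$,
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $\|\one_{\{\ip\xi{v_j}<-N\}}\widehat u\|_2\le Ae^{-p(N)}$ for all
$u\in\mathcal U$, $1\le j\le d$ and $N\ge1$;
\item $\sup_{u\in\mathcal U}\|\one_{\{|\xi|>K\}}\widehat u\|_2\to0$ as
$K\to\infty$.
\end{enumerate}
Then, for fixed $\gamma$ and $L$, the norms $\|\one_Eu\|_2$ have a positive lower
bound over all $u\in\mathcal U$ and all sets $E$ that are $(\gamma,L)$-thick for
Lebesgue measure.
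\end{proposition}
\begin{proof}
We argue by contradiction.

\step{Step 1: Localization.}
For each integer $N\ge1$, choose $K_N\ge N$ at which the supremum in (ii) is at
most $2^{-N}$. Put
\[
 \Omega(\xi)=\sum_{N\ge1}\Bigl(\one_{\{|\xi|>K_N+1\}}
 +\frac{e^{2p(N)}}{N^2}\sum_{j=1}^d\one_{\{\ip\xi{v_j}<-N-1\}}\Bigr),\qquad
 \mathcal E(g)=\int|x|^2|g|^2+\int\Omega|\widehat g|^2 .
\]
Note that $\Omega(\xi)\to\infty$ as $|\xi|\to\infty$. Fix $\phi\in\mathcal S$
with $\|\phi\|_2=1$ and $\supp\widehat\phi\subset B_1$. For $u\in\mathcal U$ and
$a\in\R^d$, let $u_a(x)=\phi(x)u(x+a)$. By Fubini and Plancherel,
\[
 \int|u_a|^2\,da=|\phi|^2,\qquad
 \int|\widehat{u_a}|^2\,da=|\widehat\phi|^2*|\widehat u|^2,\qquad
 \int\|\one_{E-a}u_a\|_2^2\,da=\|\one_Eu\|_2^2 .
\]
Hence (i) and (ii) give $\int\mathcal E(u_a)\,da\le M$, with $M$ independent of
$u$.

If the proposition fails, then for each $n$ there are $u$ and $E$ with
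$\|\one_Eu\|_2<1/n$. For this pair,
\[
 \int\bigl(\mathcal E(u_a)+n^2\|\one_{E-a}u_a\|_2^2\bigr)\,da
 <(M+1)\int\|u_a\|_2^2\,da .
\]
The same strict inequality holds between the integrands at some $a$. Normalizing
this $u_a$, we obtain unit vectors $g_n$ and $(\gamma,L)$-thick sets $E_n$ with
$\mathcal E(g_n)\le M+1$ and $\|\one_{E_n}g_n\|_2\to0$.

\step{Step 2: The limit.}
The $L^2$ tails of $g_n$ and $\widehat{g_n}$ are uniformly small. By the
Kolmogorov--Riesz theorem, a subsequence converges in $L^2$ to a unit vector
$g$. Then $\|\one_{E_n}g\|_2\to0$, and $\mathcal E(g)<\infty$ by Fatou's lemma.
For each $t>0$,
\[
 |\{x\in Q_L:|g(x)|\le t\}|\ge\gamma L^d-t^{-2}\|\one_{E_n}g\|_2^2
 \longrightarrow\gamma L^d .
\]
So $Z=\{g=0\}$ has positive measure.

\step{Step 3: Uniqueness along lines.}
Fix $j$, and write $g_y(s)=g(y+sv_j)$ for $y\perp v_j$. Plancherel's theorem in
$y$ and the bound $\mathcal E(g)<\infty$ show that, for almost every $y$,
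\[
 \sum_{N\ge1}N^{-2}e^{2p(N)}
 \|\one_{(-\infty,-N-1)}\widehat{g_y}\|_2^2<\infty .
\]
In particular $\|\one_{(-\infty,-N-1)}\widehat{g_y}\|_2\le C_yNe^{-p(N)}$, so
$g_y$ satisfies the decay hypothesis of Lemma~\ref{lem:beurling}. Thus almost
every line parallel to $v_j$ meets $Z$ in a null set or in the complement of a
null set. It follows that $\one_Z$ is invariant, almost everywhere, under
translations along each $v_j$. These vectors span $\R^d$, so $\one_Z$ is
constant. Hence $g=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
There are finitely many chambers, so we may fix $\mathcal C$ and restrict to
$-\eta\in\overline{\mathcal C}$. Choose a basis of unit vectors in $\mathcal C$,
and put $p(t)=\min(\log W(t),t)$. By~\eqref{eq:min},
$\int_1^\infty p(t)t^{-2}dt=\infty$; in particular $p(t)\to\infty$.

Let $\mathcal U$ consist of all $U_\eta f$ with $-\eta\in\overline{\mathcal C}$,
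$\|f\|_{2,k}=1$ and $\|W(|\cdot-\eta|)\Fk f\|_{2,k}\le C_W$. For such $f$, the
function $f_N=\Fk^{-1}(\one_{\overline B(\eta,N)}\Fk f)$ satisfies
\[
 \|U_\eta f-U_\eta f_N\|_2=\|f-f_N\|_{2,k}\le C_We^{-p(N)} .
\]
Apply Proposition~\ref{prop:transfer} to $f_N$. Part (a) gives condition (i) of
Proposition~\ref{prop:euclid}. Part (b), with $N=\sqrt K$, bounds the supremum
in (ii) by $C_We^{-p(\sqrt K)}+CK^{-\kappa/2}$, which tends to zero. By
Lemma~\ref{lem:thick} and Proposition~\ref{prop:euclid},
$\|\one_Ef\|_{2,k}=\|\one_EU_\eta f\|_2$ is bounded below independently of
$\eta$, $f$ and $E$.
\end{proof}

\section{Fractal uncertainty from the Euclidean case}\label{sec:fup}
Proposition~\ref{prop:walls} lets us discard a neighborhood of the walls.
Outside it, Lemma~\ref{lem:J} shows that the Dunkl and Fourier spectra nearly
agree.

\begin{proof}[Proof of Theorem~\ref{thm:fup}]
We may assume that $\nu\le1/3$, that $h$ is small in terms of the fixed data,
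and that $\|f\|_{2,k}=1$.

\step{Step 1: Discarding the walls.}
We first recall why $hY$ is thin from scale $h$ (compare~\cite{Cohen}). Let
$h\le\lambda\le1$ and $M=\lceil4/\nu\rceil$, and define $\zeta$ by
$M^{-\zeta}=1-1/M$. Cut a segment of length $t\in[2\lambda/\nu,1]$ into $M$
equal parts. By~\eqref{eq:thicken}, one part misses $hY+B_\lambda$. Repeating
this on the other parts shows that a unit segment meets $hY+B_\lambda$ in length
at most $(2\lambda/\nu)^\zeta$. On any line, boundedly many unit segments cover
this set. So $hY$ is $(A,\zeta)$-thin from scale $h$, with $A$ and $\zeta$
depending only on $\nu,d$.

Apply Proposition~\ref{prop:walls} to $x\mapsto f(hx)$ with $\delta=h^{-c/2}$.
With $r=h^{1-c/2}$, we get
\begin{equation}\label{eq:f1}
 \|\one_Xf\|_{2,k}\le\|\one_XJ_rf\|_2+\|\one_{S_r}f\|_{2,k}
 \le\|\one_XJ_rf\|_2+Ch^{c/4}.
\end{equation}

\step{Step 2: The Fourier spectrum of $J_rf$.}
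Let $e^{\partial_v}$ be translation by $v$, and let
$e^{T_v}=\Fk^{-1}e^{i\ip v\cdot}\Fk$. Both are unitary and preserve
$\mathcal S$. On $\mathcal S$,
\[
 e^{\partial_v}J_r-J_re^{T_v}
 =\int_0^1e^{t\partial_v}(\partial_vJ_r-J_rT_v)e^{(1-t)T_v}\,dt .
\]
By Lemma~\ref{lem:J}, this operator has norm at most $C|v|/r$ from $L^2_k$ to
$L^2(dx)$.

Put $\varepsilon=c/(4d+4)$ and $K=h^{-1+\varepsilon}$. Fix a nonnegative
$\varphi\in C_c^\infty(B_1)$ with integral $1$, and let
$a=\one_{Y+B_K}*K^{-d}\varphi(\cdot/K)$. Then $0\le a\le1$, $a=1$ on $Y$,
$\supp a\subset Y+B_{2K}$, and
$|\widehat a(v)|\le Ch^{-d}|\widehat\varphi(Kv)|$. Define $u$ by
$\widehat u=a\,\widehat{J_rf}$, so that $\|u\|_2\le1$. Since $a\Fk f=\Fk f$,
Fourier inversion of $a$ gives
\[
 u-J_rf=(2\pi)^{-d/2}\int\widehat a(v)\,
 (e^{\partial_v}J_r-J_re^{T_v})f\,dv .
\]
Therefore
\begin{equation}\label{eq:f2}
 \|u-J_rf\|_2\le Cr^{-1}h^{-d}K^{-d-1}
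 =Ch^{c/2-(d+1)\varepsilon}=Ch^{c/4}.
\end{equation}

\step{Step 3: The Euclidean estimate.}
We rescale and use almost orthogonality, as in~\cite[Proposition~2.9]{DJN}. Put
$s=6K/\nu$ and $h_1=sh=6h^\varepsilon/\nu$. The set $X_1=sX$ is $\nu$-porous on
balls from scales $h_1$ to $1$. By~\eqref{eq:thicken},
$Y_1=s^{-1}\overline{Y+B_{3K}}$ is $\frac\nu2$-porous on lines from scales $1$
to $h_1^{-1}$. It is covered by $2^d$ translates of $[-h_1^{-1},h_1^{-1}]^d$.

Fix $\phi\in\mathcal S$ with $\supp\widehat\phi\subset B_{\nu/6}$ and
$|\phi|\ge1$ on $Q_2$. For $n\in\mathbb Z^d$, the function
$u_n(x)=\phi(x-n)s^{-d/2}u(x/s)$ has Fourier support in $Y_1$, and
$\sum_n\|u_n\|_2^2\le C$. Apply Theorem~\ref{thm:cohen} to $X_1\cap(n+Q_2)$ and
to each of the $2^d$ spectral pieces of $u_n$. This gives
\[
 \|\one_Xu\|_2^2\le\sum_n\|\one_{X_1\cap(n+Q_2)}u_n\|_2^2
 \le Ch_1^{2\beta_0}\le Ch^{2\varepsilon\beta_0}.
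\]
Together with~\eqref{eq:f1} and~\eqref{eq:f2}, this proves the theorem with
$\beta=\min(c/4,\varepsilon\beta_0)$.
\end{proof}

\end{document}
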